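\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Einstein space--times of conformal embedding class one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally the four--dimensional Lorentzian Einstein metrics, with any cosmological constant, which embed conformally in a flat space of dimension five. Those not of constant curvature are the warped products of Schwarzschild type, the plane waves, and one further family of type N waves. Petrov types I, II and III never occur. We also show that every local conformal embedding of the Schwarzschild metric in five dimensions is spherically symmetric.
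\end{abstract}
\maketitle

\section{Introduction}
A curved vacuum space--time is never a hypersurface of a flat space \cite[Ch.~37]{exsol}, and the search for those which embed isometrically in six dimensions has given only partial answers \cite{vdb,barnes}. There is more room if only the conformal structure is to be preserved. Nine dimensions then suffice locally for any analytic four--metric \cite{jm}, and five suffice for some. A space--time which is not conformally flat has \emph{conformal embedding class 1} if it admits local conformal embeddings in $\R^{4,1}$ or $\R^{3,2}$.

Dunajski and Tod \cite{DT} showed that a vacuum metric has this property exactly when an overdetermined system for a trace--free tensor $\sigma_{ab}$ has a solution. The algebraic part of the system is solvable if and only if the invariants $I,J$ of the Weyl spinor are real, which excludes the Kerr metric. They solved the full system for static spherically symmetric metrics, and proved that $\sigma_{ab}$ for the Schwarzschild metric is spherically symmetric provided that it is defined on a whole sphere. Related later work treats gravitational instantons \cite{DT2}, Riemannian Einstein submanifolds of codimension two \cite{dov}, and isometric embeddings of Kerr in higher dimensions \cite{ms}. To our knowledge it has not been determined which space--times satisfy the differential part of the system.

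In this paper we answer this question, and allow a cosmological constant. A symmetric tensor is called \emph{Codazzi} if its covariant derivative is totally symmetric, and \emph{null} if it equals $\pm\alpha\otimes\alpha$ for a non--zero null one--form $\alpha$.

\begin{theo}\label{main}
Let $(M,g)$ be a smooth Lorentzian four--manifold with $\mathrm{Ric}=\Lambda g$ and nowhere vanishing Weyl tensor. If it has conformal embedding class 1, then near each point of an open dense set $g$ is one of the following.
\begin{itemize}
\item[(D)] A product of two surfaces of constant curvature $\Lambda\neq0$, or
\[
g=V^{-1}dr^2\mp V dz^2+r^2\gamma_K,\qquad V=K-\frac{2\mu}{r}-\frac{\Lambda r^2}{3},\quad \mu\neq0 .
\]
Here $\gamma_K$ is a two--metric of constant curvature $K$, Riemannian for the upper sign and Lorentzian for the lower.
\item[(P)] A vacuum plane wave
\[
g=2\,du\,dv+(dx^1)^2+(dx^2)^2+h_{ij}(u)x^ix^j\,du^2,\qquad h_{11}+h_{22}=0 .
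\]
\item[(N)] A wave
\begin{equation}\label{wave}
g=dr^2+R(r)^2\big(\gamma+J(r)N_0\big).
\end{equation}
Here $\gamma$ is a Lorentzian three--metric with a null Codazzi tensor $N_0$ such that $\mathrm{Ric}(\gamma)=2\kappa\gamma+cN_0$ for constants $\kappa,c$, and
\begin{equation}\label{odes}
R''=-\tfrac{\Lambda}{3}R,\qquad R'^2+\tfrac{\Lambda}{3}R^2=\kappa,\qquad R^2J''+3RR'J'+\kappa J=2c .
\end{equation}
\end{itemize}
Conversely, each of these metrics is Einstein, and embeds conformally in both $\R^{4,1}$ and $\R^{3,2}$ near any point where its Weyl tensor is non--zero.
\end{theo}

The metrics themselves are known. Family (D) consists of the $A$-- and $B$--metrics with cosmological constant and the Nariai--type products, and family (N) lies among the Kundt waves of \cite{orr}. What we add is that these waves embed, and that the list is complete.

In \S\ref{theory} we recast the problem in terms of a Codazzi tensor. In \S\ref{obstr} we exclude Petrov types I, II and III. The main step is to encode the Gauss equations in two rational functions of an auxiliary variable, and to reach a contradiction by L\"uroth's theorem. In \S\ref{typeD} we treat type D, and remove the global hypothesis from the theorem of \cite{DT} on the Schwarzschild metric. The waves are found in \S\ref{waves}, and the proof of Theorem \ref{main} is completed in \S\ref{end}. Appendix A contains the null frame calculations.

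The signature is $(-+++)$, and symmetric tensors are identified with self--adjoint endomorphisms. We write $\RR$ for the curvature, and set
\[
(A\wedge B)(X,Y)Z=g(AY,Z)BX+g(BY,Z)AX-g(AX,Z)BY-g(BX,Z)AY,
\]
so that constant curvature $\kappa$ means $\RR=\frac\kappa2 g\wedge g$. It is enough to find a metric from the list on some open subset of any given open set. We therefore shrink $M$ freely, so that ranks and multiplicities are constant.

\section{The theory of conformal embedding class 1}\label{theory}
The following is a tensorial form of \cite[Proposition 2.2]{DT}, valid for any $\Lambda$. The trace--free part of $A$ is the tensor $\sigma_{ab}$. The proof uses the classical light cone model of conformal geometry \cite{book}.

\begin{prop}\label{codazzi}
An Einstein space--time has a local conformal embedding in a flat five--space, with unit normal of square $\ep=\pm1$, if and only if it locally carries a Codazzi tensor $A$ such that
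\begin{equation}\label{gauss}
\RR=\tfrac{\ep}{2}A\wedge A+g\wedge B
\end{equation}
for some symmetric tensor $B$. Then $B$ is Codazzi, and $A$ determines the embedding up to conformal transformations of the ambient space.
\end{prop}
\begin{proof}
Put $H=\mathrm{tr}A$. Since $g$ is Einstein, the trace of (\ref{gauss}) gives
\begin{equation}\label{beta}
B=\beta(A),\qquad \beta(t)=\tfrac{\ep}{2}(t^2-Ht)+\tfrac12\psi
\end{equation}
for some function $\psi$. In particular $A$ and $B$ commute.

A conformal embedding is the same as an isometric immersion $\mathbf X$ into the light cone of a flat seven--space. Choose a normal frame $\mathbf X,\mathbf Y,\mathbf n$ with $\mathbf Y$ null, $\langle\mathbf X,\mathbf Y\rangle=1$, and $\mathbf n$ a unit vector orthogonal to both. Write the second fundamental form as $\ep A\,\mathbf n-B\,\mathbf X-g\,\mathbf Y$. The Gauss equation is (\ref{gauss}). The only component of the normal connection is $\langle d\mathbf n,\mathbf Y\rangle$. It is closed by the Ricci equation, so it can be removed by adding a multiple of $\mathbf X$ to $\mathbf n$. Then $A$ and $B$ are Codazzi.

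Conversely, given $A$, the second Bianchi identity shows that $B$ is Codazzi. The Gauss, Codazzi and Ricci equations therefore hold with the trivial normal connection, and give an immersion which is unique up to isometries. Its null normal $\mathbf X$ has the same differential as the position vector, so after a translation the immersion lies in the cone.
\end{proof}

Set
\[
K(s,t)=\ep st+\beta(s)+\beta(t)=\tfrac{\ep}{2}(s+t)(s+t-H)+\psi .
\]
If $AZ=aZ$, then (\ref{gauss}) gives
\begin{equation}\label{eigen}
\RR(X,Y)Z=g(Y,Z)K(A,a)X-g(X,Z)K(A,a)Y .
\end{equation}
Let $T=\nabla A$, which is totally symmetric. For any function $a$ put $N=A-a$ and $f_a=a\,dH-\ep\,d\psi$. The Codazzi equation for (\ref{beta}) reads
\begin{equation}\label{star}
\begin{split}
T(X,NY,Z)-T(NX,Y,Z)={}&X(H)g(NY,Z)-Y(H)g(NX,Z)\\
&+f_a(X)g(Y,Z)-f_a(Y)g(X,Z).
\end{split}
\end{equation}

\subsection{Algebraic types}
If $A-a$ has rank at most one for some $a$, the Weyl tensor vanishes by (\ref{gauss}). In Lorentzian signature $A$ is either diagonalisable over $\C$, or has a single non--trivial Jordan block, of size two or three \cite[Ch.~5]{exsol}. In Segre notation the remaining possibilities are these:
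\begin{itemize}
\item $[1111]$, with a complex conjugate pair of eigenvalues allowed, $[211]$ and $[31]$. These give Petrov types I, II and III.
\item $A$ has a real eigenvalue of algebraic multiplicity two, whose eigenspace is a non--degenerate plane. This gives type D.
\item $[(21)1]$ and $[(31)]$. These give type N.
\end{itemize}

\subsection{Simple eigenvalues}
Let $a_i$ be a simple eigenvalue, with eigenvector $e_i$ normalised by $g(e_i,e_i)=1$. Both may be complex. Put $p_i=e_i(H)$ and $q_i=f_{a_i}(e_i)$. Introduce a complex variable $t$, and define
\[
y_i=\frac{1}{t-a_i},\qquad k_i(t)=-p_iy_i-q_iy_i^2,\qquad D_i=e_i+(p_i+q_iy_i)\p_t .
\]
The $D_i$ are L\"owner vector fields, of the kind used by Gibbons and Tsarev \cite{gt}.

Take $a=a_i$ and $X=e_i$ in (\ref{star}). For $Y\perp e_i$ we have $T(Z,e_i,Y)=-g(\nabla_Ze_i,NY)$ and $T(Y,e_i,e_i)=Y(a_i)$, and so
\begin{gather}
(\nabla_{e_i}A)Y\equiv p_iY+q_iN^{-1}Y \pmod{e_i},\qquad \nabla_Ye_i=k_i(A)Y,\label{s1}\\
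Y(a_i)=-f_{a_i}(N^{-1}Y),\qquad g(\nabla_{e_i}e_i,Y)=f_{a_i}(N^{-2}Y).\label{s2}
\end{gather}
Thus $e_i^\perp$ is integrable, and its leaves have second fundamental form $k_i(A)$. The other eigenvalues, listed with multiplicity, satisfy $e_i(a_j)=p_i+q_i/(a_j-a_i)$. Taking the trace gives
\[
e_i(a_i)=-2p_i-q_i\sum_{j\neq i}(a_j-a_i)^{-1}.
\]
It follows that $P(t)=\det(t-A)$ obeys
\begin{equation}\label{DP}
D_iP=(3p_iy_i+q_iy_i^2)P .
\end{equation}

Let $\theta(t)$ be rational in $t$, with coefficients depending on the point of $M$. By (\ref{s1}), the derivative of $\theta(A)$ along $e_i$ is $(D_i\theta)(A)$ on $e_i^\perp$. So if $\theta(A)$ is Codazzi, then
\begin{equation}\label{fun}
\big(D_i\theta-(\theta(a_i)-\theta)k_i\big)(A)=0\quad\text{on } e_i^\perp .
\end{equation}
Computing $\RR(Y,e_i)e_i$ from (\ref{s1}), and comparing with (\ref{eigen}), gives the Riccati equation
\begin{equation}\label{ricc}
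\big(D_ik_i+k_i^2+K(a_i,\cdot)\big)(A)Y\equiv\nabla_Y\xi_i-g(\xi_i,Y)\xi_i \pmod{e_i},
\end{equation}
where $\xi_i=\nabla_{e_i}e_i$ and $Y\perp e_i$.

\subsection{Jordan blocks}
Let $a$ be the eigenvalue with a Jordan block, $N=A-a$, and $\BB$ its generalised eigenspace. We use frames with $\ell,n$ null, $g(\ell,n)=1$, and $m,e$ orthonormal and orthogonal to both. In types $[211]$ and $[(21)1]$ we take
\[
N\ell=0,\qquad Nn=\eta\ell,\qquad \eta=\pm1,
\]
with $Nm=0$ in the second. In types $[31]$ and $[(31)]$ we take
\[
N\ell=0,\qquad Nm=\ell,\qquad Nn=m,
\]
with $Ne=0$ in the second. Put $\alpha=g(\ell,\cdot)$ and $b(Z)=g(\nabla_Z\ell,n)$. The next lemma is proved in Appendix A.

\begin{lemma}\label{jordan}
On $\BB$ we have $f_a=0$ and $dH=w\alpha$ for some function $w$. The following also hold on $\BB$.
\begin{itemize}
\item[(a)] In type $[211]$: $da=-\frac12w\alpha$, $da_j=w\alpha$ for $j=1,2$, and $b(\ell)=-\frac14\eta w$.
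\item[(b)] In types $[31]$ and $[(21)1]$: $da=0$, and $g(\nabla\ell,m)=\tau\alpha$ for some function $\tau$. In the first type $\tau=-w/3$ and $b(m)=2\tau$. In the second $b(\ell)=0$ and $b(m)=\tau/2$.
\item[(c)] In type $[(31)]$: $\nabla\ell=b\otimes\ell+\tau\alpha\otimes m$, with $\tau=-w/3$ and $b(m)=5\tau/4$. If $w=0$, then $T(Y,Y',\cdot)=0$ for all $Y,Y'\perp\ell$.
\end{itemize}
\end{lemma}

In cases (b) and (c), $\BB$ is integrable and $\nabla\ell=b\otimes\ell+\tau\alpha\otimes m$ in the connection of a leaf. On the leaf, therefore, $d\alpha=(b-\tau\, g(m,\cdot))\wedge\alpha$ and $g(\RR(m,n)\ell,m)=m(\tau)-\tau^2$. The trace of (\ref{eigen}) with $Z=\ell$ gives $K(a,a)=\Lambda/3$. The closure of $w\alpha$ and the Gauss equation of the leaf now give
\begin{equation}\label{tau}
m(w)=(\tau-b(m))w,\qquad m(\tau)-\tau^2=\tfrac{\Lambda}{3}+k^2 .
\end{equation}
Here $k=0$ in case (c), and $k=k_1(a)$ in case (b), where $a_1$ is the simple eigenvalue and $e=e_1$.

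In case (b) put $\delta=a-a_1$ and $\zeta=q_1/\delta^2$. By (\ref{s2}), $\nabla_ee=-(w/\delta)\ell$ and $d\delta=-w\alpha$ on $\BB$. Hence $\delta\,g(e,\cdot)$ is closed, and equals $ds$ for some function $s$. We find
\begin{equation}\label{ds}
da=-k\,ds,\qquad e(\delta)=\delta(\zeta-3k).
\end{equation}
In particular $k$ is constant on the leaves. If $w=0$, then $g(e,\cdot)=dr$ for some function $r$, and $\delta,k,\zeta$ depend on $r$ only.

\section{Differential obstructions for conformal class 1}\label{obstr}
\subsection{Types I and II}
\begin{prop}\label{noI}
The tensor $A$ is not of type $[1111]$ or $[211]$ on any open set.
\end{prop}
Suppose that it is. In this subsection $i,j,l$ label simple eigenvalues, a prime denotes $\p_t$, and
\[
\EE_i(t)=D_ik_i+k_i^2+\sum_{l\neq i}k_l(a_i)k_l+K(a_i,t).
\]
We first write out the Gauss equations, then solve them in Lemmas \ref{GU} and \ref{flow}, and finally derive a contradiction.

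Consider type $[211]$, and put $d_j=a_j-a$. By (\ref{s2}), $\xi_j=(w/d_j)\ell-k_l(a_j)e_l$, where $\{j,l\}=\{1,2\}$. Since $n(d_j)=3w/2$, the $(n,n)$ component of (\ref{ricc}) is
\[
\eta\,d_j\,\EE_j'(a)=n(w)+w\,b(n)-\frac{5w^2}{2d_j}.
\]
Subtracting these two equations expresses $w^2$ through $H$, $\psi$, the eigenvalues, and their derivatives along $e_1,e_2$. All of these are annihilated by $\ell$, because $[\ell,e_j]$ is a multiple of $\ell$. So $\ell(w^2)=0$. But $w\alpha$ is closed on the leaves of $\BB=e_1^\perp\cap e_2^\perp$, which gives $\ell(w)=-b(\ell)w=\eta w^2/4$. Hence $w=0$. Now $[\BB,e_j]\subset\BB$, and all the functions just listed are constant along $\BB$.

In both types we therefore have $\xi_i=-\sum_{l\neq i}k_l(a_i)e_l$, and (\ref{ricc}) gives, for $i\neq j$,
\begin{equation}\label{Gij}
(D_ik_i+k_i^2)(a_j)+(D_jk_j+k_j^2)(a_i)+\sum_{l\neq i,j}k_l(a_i)k_l(a_j)+K(a_i,a_j)=0 .
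\end{equation}
In type $[211]$ it also gives
\begin{equation}\label{Gia}
\EE_i(a)=\EE_i'(a)=0 .
\end{equation}
We shall also need the identity
\begin{equation}\label{lame}
D_lk_i=k_l\,\big(k_i(a_l)-k_i\big),\qquad l\neq i .
\end{equation}
By (\ref{eigen}), $k_i(A)$ is Codazzi on the leaves of $e_i^\perp$. As in (\ref{fun}), the difference of the two sides of (\ref{lame}) then vanishes at the two remaining eigenvalues, counted with multiplicity. The poles at $a_l$ cancel, so this difference has the form $(c_0+c_1t)y_i^2$. It is therefore zero.

\begin{lemma}\label{GU}
There are functions
\[
G=G_\infty+\sum_l q_l^2y_l,\qquad U=U_\infty+\sum_l(p_l^2y_l+p_lq_ly_l^2),
\]
where $G_\infty=-\frac\ep2t^5+\dots$ and $U_\infty=\ep t^3+\dots$ are polynomials in $t$, with the following properties.
\begin{itemize}
\item[(i)] $\EE_i=-(y_iU+y_i^2G'-2y_i^3G)$ for every $i$.
\item[(ii)] In type $[211]$, $G=O((t-a)^3)$ and $U=O((t-a)^2)$.
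\item[(iii)] If $p_i$ and $q_i$ vanish identically, then $G(a_i)=G'(a_i)=U(a_i)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
For two functions of one variable put
\[
\{G,U\}(s,t)=G'(s)+G'(t)+(t-s)\big(U(t)-U(s)\big)-2\,\frac{G(t)-G(s)}{t-s}.
\]
Let $G_l,U_l$ be the $l$th terms in the two sums. Direct substitution gives
\begin{equation}\label{id1}
\{G_l,U_l\}=-(t-s)^2k_l(s)k_l(t).
\end{equation}
Also $\{t^5,-2t^3\}=(t-s)^2(s+t)^2$, and $\{\pi,-\pi''/6\}=0$ for every polynomial $\pi$ of degree at most four. So if
\[
G_\infty=-\tfrac\ep2t^5+\pi,\qquad U_\infty=\ep t^3+\tfrac\ep2Ht^2-\psi t-\tfrac16\pi''+\pi_0,
\]
with any such $\pi$ and any $\pi_0$ independent of $t$, then
\begin{equation}\label{id2}
\{G_\infty,U_\infty\}=-(t-s)^2K(s,t).
\end{equation}

Define $\Delta_i(t)=y_i^{-2}\EE_i+y_i^{-1}U+G'-2y_iG$. Write $\hat G=G-G_i$ and $\hat U=U-U_i$. By (\ref{id1}) and (\ref{id2}),
\begin{equation}\label{defect}
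\begin{split}
\Delta_i={}&\big[y_i^{-2}(D_ik_i+k_i^2)+y_i^{-1}U_i+G_i'-2y_iG_i\big]\\
&+y_i^{-1}\hat U(a_i)-\hat G'(a_i)-2y_i\hat G(a_i).
\end{split}
\end{equation}
In the square bracket the terms $\pm3q_i^2y_i^2$ cancel. So $\Delta_i$ is a linear combination of $y_i^{-1},1,y_i$. In type $[211]$ put $a_3=a$, and define $\Delta_3$ by the second line of (\ref{defect}) with $\hat G=G$ and $\hat U=U$.

Multiply (\ref{Gij}) by $(a_i-a_j)^2$. Use (\ref{defect}) for its first two terms, and (\ref{id1}), (\ref{id2}) for the others. All terms containing $G$ and $U$ explicitly cancel, leaving
\begin{equation}\label{pair}
\Delta_i(a_j)+\Delta_j(a_i)=0 .
\end{equation}
In type $[211]$ the equation $\EE_i(a)=0$ is (\ref{pair}) with $j=3$.

By Hermite interpolation, choose $\pi$ to remove the poles of $\Delta_1,\Delta_2,\Delta_3$ and the constant terms of $\Delta_1,\Delta_2$. Then choose $\pi_0$ so that $\Delta_1=0$. Now (\ref{pair}) gives $\Delta_2=0$. Next $\Delta_3$ is affine and vanishes at $a_1,a_2$, so it is zero. Finally $\Delta_4$, if present, has three zeros and is zero. This proves (i), and (iii) follows from (\ref{defect}).

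In type $[211]$, $\Delta_3=0$ says that $G(a)=G'(a)=U(a)=0$. The equations $\EE_i'(a)=0$ become $G''(a)+(a-a_i)U'(a)=0$ for $i=1,2$. This gives (ii).
\end{proof}

\begin{lemma}\label{flow}
Fix $l$, and write $p,q,y$ for $p_l,q_l,y_l$. Then
\begin{equation}\label{DG}
D_lG=(2py-qy^2)G,\qquad D_lU=(2py+qy^2)U+py^2G'-2py^3G .
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega=\sum_ik_i(t)\,g(e_i,\cdot)$. Consider the following system for complex functions $t$ and $h\neq0$ on $M$:
\begin{equation}\label{system}
dh=h\,\omega,\qquad d(th)=h\,\omega\circ A .
\end{equation}
It says that $e_i(t)=p_i+q_iy_i$, and that $t$ is constant along $\BB$. Use this to compute $\Phi=\nabla\omega+\omega\otimes\omega$. By (\ref{lame}), $\Phi(e_j,e_i)=0$ for $j\neq i$, and the components between $\BB$ and $e_i$ vanish too. The others are
\[
\Phi(e_i,e_i)=\EE_i(t)-K(a_i,t),\qquad \Phi|_\BB=\sum_jk_j(t)k_j(A).
\]
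So $\Phi$ is symmetric and commutes with $A$. As $A$ is Codazzi, these are the Frobenius conditions for (\ref{system}). Hence there is a solution with any initial value of $t$ other than an eigenvalue.

A short calculation gives $D_i\beta=(\beta(a_i)-\beta)k_i$, so that $d(\beta(t)h)=dh\circ B$. By (\ref{gauss}) and the Ricci identity for $dh$, the tensor
\[
\Theta=\nabla dh+\ep\,th\,A+hB+\beta(t)h\,g=h\big(\Phi+K(A,t)\big)
\]
is Codazzi. This construction comes from the theory of Ribaucour transformations \cite{rib}. We have
\[
\Theta=-h\,\Pi\big((t-A)^{-1}\big),\qquad \Pi(x)=Ux+G'x^2-2Gx^3 .
\]
On $e_i$ this is Lemma \ref{GU}(i). On $\BB$ it follows from (\ref{id1}), (\ref{id2}) and Lemma \ref{GU}(ii).

Apply (\ref{fun}) to $\Theta$ in the direction $e_l$. If $s$ is another eigenvalue and $x=(t-s)^{-1}$, then
\[
e_l(x)=\frac{qx^2y^2}{x-y},\qquad k_l(s)=-\frac{pxy}{x-y}-\frac{qx^2y^2}{(x-y)^2}.
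\]
With square brackets denoting divided differences, (\ref{fun}) says that
\[
(D_l\Pi)(x)-(py+qy^2)\Pi(x)-pxy\,\Pi[x,y]+qx^2y^2\,\Pi[x,x,y]
\]
vanishes when $x$ is replaced by $(t-A)^{-1}$ on $e_l^\perp$. This expression is $x$ times a quadratic in $x$, whereas that operator is invertible with minimal polynomial of degree three. So the expression vanishes identically. Its coefficients of $x^3$ and $x$ give (\ref{DG}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{noI}]
We may assume that each $q_l$ is either nowhere zero or identically zero. Call $a_l$ \emph{active} in the first case. In the second case let $G$ vanish to order $o$ at $a_l$. The residue of $D_lG/G$ there is $3op_l$, and by (\ref{DG}) it is also $2p_l$. So $p_l=0$, and Lemma \ref{GU}(iii) applies. At least one eigenvalue is active, for otherwise $G$ would be a quintic with at least seven zeros.

The function $F=PG$ is a polynomial of degree nine, and $D_lF=5pyF$ by (\ref{DP}) and (\ref{DG}). Define
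\[
\chi=\frac{F'}{5F},\qquad \Sigma=\frac{P^5}{F^3},\qquad \Xi=\frac UG+\chi'+\chi\frac{G'}{G}-\chi^2 .
\]
Since $[D_l,\p_t]=qy^2\p_t$, we have
\begin{align*}
D_l\chi&=qy^2\chi-py^2,&
D_l\frac{G'}{G}&=qy^2\frac{G'}{G}-2py^2+2qy^3,\\
D_l\chi'&=2qy^2\chi'+2py^3-2qy^3\chi,&
D_l\frac UG&=2qy^2\frac UG+py^2\frac{G'}{G}-2py^3 .
\end{align*}
Therefore $D_l\Sigma=5qy^2\Sigma$ and $D_l\Xi=2qy^2\Xi$. At infinity $\Sigma$ is asymptotic to a non--zero multiple of $t^{-7}$, and
\[
t^2\,\Xi\to-2-\tfrac95+9-\tfrac{81}{25}=\tfrac{49}{25}.
\]
So $I_0=\Xi^5/\Sigma^2$ is not constant in $t$. The functions $I_0$, $I_1=\Xi/(I_0')^2$ and $I_2=\Sigma/(I_0')^5$ are annihilated by each $D_l$, and are constant along $\BB$. They are thus constant on the solutions of (\ref{system}).

Fix a point of $M$. By L\"uroth's theorem, the subfield $\C(I_0,I_1,I_2)$ of $\C(t)$ has a single generator $\rho$. So $\rho$ is a rational function of $I_0,I_1,I_2$, and each of these is a rational function of $\rho$. Use the first relation, with its constant coefficients, to define $\rho$ at nearby points. The other three relations persist, since they are carried along the solutions of (\ref{system}). Thus $D_l\rho=0$, and at every nearby point both $\Sigma\,dt^5$ and $\Xi\,dt^2$ are pull--backs under $t\mapsto\rho$.

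At a point of the $t$--sphere let $\nu$ be five plus the order of $\Sigma\,dt^5$. Let $\varrho$ be the coefficient of the double pole of $\Xi\,dt^2$. A pull--back with ramification index $j$ multiplies $\nu$ by $j$ and $\varrho$ by $j^2$. At infinity $\nu=2$ and $\varrho=49/25$. So every point in the fibre of $\rho$ through infinity is a double pole of $\Xi\,dt^2$, with
\begin{equation}\label{ratio}
\nu>0,\qquad \varrho/\nu^2=49/100 .
\end{equation}
At an active eigenvalue $F\neq0$, and $\Xi$ has at most a simple pole. Any other finite pole of $\Xi$ is a zero of $G$, of order $o$ say. There are three cases.
\begin{itemize}
\item The zero is not an eigenvalue. Then $\nu=5-3o$, so $\nu>0$ forces $o=1$. In that case $\nu=2$ and $\varrho=-1/25$.
\item It is a simple eigenvalue. Then $o\geq2$ and $\nu=7-3o$, so $\nu>0$ forces $o=2$. In that case $\nu=1$ and, as $U$ vanishes there, $\varrho=6/25$.
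\item It is the double eigenvalue $a$. Then $o\geq3$ and $\nu=9-3o\leq0$.
\end{itemize}
None of these satisfies (\ref{ratio}). The fibre therefore consists of infinity alone, where the ramification index divides $\nu=2$. Hence $\deg\rho\leq2$.

Let $a_1$ be active, and shrink $M$ so that the degree of $\rho$ and its order at $a_1$ are constant. A pole of $\rho$ at $a_1$ would give $D_1\rho/\rho$ a double pole. So $\rho$ is regular there, and the residue of $D_1\rho=0$ gives $\rho'(a_1)=0$. Thus $\rho$ has degree two, with critical points $a_1$ and $\infty$. It is invariant under the reflection $t\mapsto2a_1-t$, and so is $\Sigma\,dt^5$.

At a finite point the order of $\Sigma$ is congruent modulo three to twice the order of $P$. The reflection therefore permutes the simple eigenvalues other than $a_1$, and it fixes none of them. But their number is three or one. This is a contradiction.
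\end{proof}

\subsection{Type III}
\begin{prop}\label{noIII}
The tensor $A$ is not of type $[31]$ on any open set.
\end{prop}
\begin{proof}
Lemma \ref{jordan}(b) and (\ref{tau}) give $m(\tau)=-\tau^2$ and $-2\tau^2=\Lambda/3+k^2$. The right side of the last equation is constant on the leaves. So $\tau=w=0$, and $k$ is a constant. Now $\nabla_ee=0$, and by (\ref{ricc}) the function $D_1k_1+k_1^2+K(a_1,t)$ vanishes to third order at $t=a$. With $z=t-a$,
\begin{gather*}
k_1=k+\frac{\zeta-k}{\delta}z+\frac{k-2\zeta}{\delta^2}z^2+\dots,\qquad D_1z=-\zeta z+\frac{\zeta}{\delta}z^2+\dots,\\
K(a_1,t)=\tfrac\Lambda3-\tfrac\ep2\delta z+\tfrac\ep2z^2 .
\end{gather*}
Put $E=\ep\delta^2/2\neq0$, and let a dot denote $d/dr$. By (\ref{ds}), $\dot E=2(\zeta-3k)E$, and the coefficients of $z$ and $z^2$ give
\[
\dot\zeta=2\zeta^2-7\zeta k+5k^2+E,\qquad 2\dot\zeta=10\zeta^2-23\zeta k+9k^2+E .
\]
Hence $E=6\zeta^2-9\zeta k-k^2$ and $\dot\zeta=8\zeta^2-16\zeta k+4k^2$. The equation for $\dot E$ becomes a cubic for $\zeta$, with constant coefficients and leading term $84\zeta^3$. So $\zeta$ and $E$ are constant. Then $\dot E=0$ gives $\zeta=3k$, and $\dot\zeta=0$ gives $28k^2=0$. Thus $E=0$, a contradiction.
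\end{proof}

\section{Type D and the Schwarzschild metric}\label{typeD}
\begin{prop}\label{propD}
Let $a$ be a double eigenvalue of $A$ whose eigenspace $\FF$ is a non--degenerate plane. Then $g$ is a warped product of surfaces with fibres tangent to $\FF$, and $A$ is invariant under the local isometries of the fibre. On an open dense set $g$ belongs to (D). Conversely, every metric in (D) has local conformal embeddings with either sign of $\ep$.
\end{prop}
\begin{proof}
Let $X,X'\in\FF$ and $Y,Z\in\FF^\perp$. We have $T(\cdot,X,X')=g(X,X')\,da$, so the symmetry of $T$ gives $X(a)=0$. Equation (\ref{star}) for the pair $X,X'$ gives $f_a(X)=0$. For the pair $X,Y$ it then gives $T(X,Y,Z)=X(H)g(Y,Z)$. Taking the trace, $X(H)=2X(H)$, so $T(X,Y,Z)=0$. Therefore
\[
g(\nabla_YX,NZ)=0,\qquad g(\nabla_{X'}X,NZ)=-Z(a)\,g(X,X').
\]
As $N$ is invertible on $\FF^\perp$, the distribution $\FF^\perp$ is totally geodesic, and $\FF$ is integrable with totally umbilical leaves. Locally, then, $g=g_B+r^2g_F$, with metrics $g_B,g_F$ on two surfaces and a function $r$ on their product \cite{pr}.

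The equations $X(a)=0$ and $T(X,Y,Z)=0$ say that $a$ and $N$ are pulled back from the base. So is the restriction of $d\log r$ to $\FF^\perp$, which equals $da\circ N^{-1}$. After rescaling $g_F$ we may take $r$ to be a function on the base. This proves the first assertion.

The Einstein equations force $g_F$ to have constant curvature $K$, and the Hessian of $r$ to be a multiple of $g_B$. If $r$ is constant we get the product in (D). If $dr$ is null and non--zero on an open set, the metric there is flat, which is excluded. Otherwise Birkhoff's theorem \cite[Ch.~15]{exsol} gives the second form in (D).

For the converse we use the reduction of \cite[\S3]{DT}. We have $r^{-2}g=r^{-2}g_B+g_F$, and the product of $g_F$ with a three--metric of constant curvature $-K$ is conformally flat. So it suffices to embed the analytic two--metric $r^{-2}g_B$ isometrically in such a three--space. Take orthogonal coordinates, and denote the second fundamental form by $L_{ij}$. Where $L_{11}\neq0$ the Gauss equation determines $L_{22}$, for either sign of the normal. The Codazzi equations are then a Cauchy--Kowalewski system for $L_{11},L_{12}$.
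\end{proof}

The next result removes the hypothesis, made in \cite[Theorem 2.7]{DT}, that the embedding is defined on a whole sphere.

\begin{theo}\label{schw}
For any conformal embedding of a connected open subset of the Schwarzschild space--time in a flat five--space, $\sigma_{ab}$ is spherically symmetric. The rotational Killing vectors extend to conformal Killing vectors of the ambient space.
\end{theo}
\begin{proof}
The metric has type D, so Proposition \ref{propD} applies on an open dense set. The base and fibre of a warped product of surfaces are tangent to the principal planes of its Weyl tensor. The spheres of symmetry are not totally geodesic, so they are the fibres. Hence the Lie derivatives of $A$ along the rotations vanish on a dense set, and so everywhere. The last assertion follows from the uniqueness in Proposition \ref{codazzi}.
\end{proof}

\section{Conformal embeddings of gravitational waves}\label{waves}
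In this section a prime on $R,J,\phi,a$ or $\lambda$ denotes $d/dr$. We first compute the curvature of (\ref{wave}), without assuming (\ref{odes}).

For constant $J$ the endomorphism $Q=1+JN_0/2$ is Codazzi, and $\tilde\gamma=\gamma+JN_0=\gamma(Q\cdot,Q\cdot)$. The Levi--Civita connection of $\tilde\gamma$ is therefore $Q^{-1}\nabla Q$. It follows that $N_0$ is Codazzi for $\tilde\gamma$, and that $\tilde\gamma$ has curvature
\begin{equation}\label{shift}
\tfrac\kappa2\,\tilde\gamma\wedge\tilde\gamma+(c-\tfrac12\kappa J)\,\tilde\gamma\wedge N_0 .
\end{equation}
Write $g=dr^2+g_r$. The level sets of $r$ have second fundamental form $kg_r+\phi N_0$, where $k=R'/R$ and $\phi=R^2J'/2$. Their Gauss, Codazzi and Riccati equations give
\[
\RR=\frac{\kappa-R'^2}{2R^2}\,g_r\wedge g_r-\frac{R''}{R}\,g_r\wedge dr^2+\big(c-\tfrac12\kappa J-k\phi\big)\,g_r\wedge N_0-\phi'\,dr^2\wedge N_0 .
\]
So the Einstein equations are exactly (\ref{odes}). When they hold,
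\begin{equation}\label{curvN}
\RR=\tfrac\Lambda6\,g\wedge g+\phi'\,(g-2dr^2)\wedge N_0 ,
\end{equation}
and the Weyl tensor has type N wherever $\phi'\neq0$.

\begin{prop}\label{exist}
The metrics (P) and (N) have local conformal embeddings, with either sign of $\ep$, wherever their Weyl tensor is non--zero.
\end{prop}
\begin{proof}
For (P), choose functions $c_i(u)$ such that $h_{ij}$ is the trace--free part of $\ep c_ic_j$. The tensor
\[
A=c_i\,(du\otimes dx^i+dx^i\otimes du)+\frac{dc_i}{du}\,x^i\,du\otimes du
\]
is Codazzi. The only non--zero components of $\RR$ and $\frac12A\wedge A$ are, up to symmetries, those on $(\p_i,\p_u,\p_u,\p_j)$. They equal $-h_{ij}$ and $-c_ic_j$. So (\ref{gauss}) holds with $B$ a multiple of $du^2$.

For (N), take $A=a\,g-\delta\,dr^2+\lambda N_0$, where $a,\delta,\lambda$ are functions of $r$. This tensor is Codazzi if
\[
a'=-k\delta,\qquad \lambda'=k\lambda-\delta\phi .
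\]
By (\ref{curvN}), equation (\ref{gauss}) holds for some $B$ if $\ep\delta\lambda=2\phi'$. Use this to eliminate $\delta$, and solve the two ordinary differential equations with $\lambda\neq0$ initially.
\end{proof}

\begin{prop}\label{propN}
If $A$ has type $[(31)]$, then $g$ belongs to (P). If it has type $[(21)1]$, then on an open dense set $g$ belongs to (P) or (N).
\end{prop}
\begin{proof}
In type $[(31)]$, Lemma \ref{jordan}(c) and (\ref{tau}) give $m(\tau)=-\tau^2/4$ and $-5\tau^2/4=\Lambda/3$. Hence $\tau=w=\Lambda=0$. Then $a$ is constant, and we may subtract it from $A$. Thus
\[
\RR=\tfrac\ep2\big(N\wedge N+g\wedge N^2\big).
\]
The vector $\ell$ is recurrent and is annihilated by the curvature, so a multiple of it is parallel. Therefore $g$ is a vacuum pp--wave \cite[Ch.~24]{exsol}. For $Y\perp\ell$ the lemma shows that $\nabla_YN$ is a multiple of $\alpha\otimes\alpha$, which gives $\nabla_Y\RR=0$. So the profile is quadratic in the transverse coordinates, and $g$ is a plane wave.

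In type $[(21)1]$ write $g=\delta^{-2}ds^2+g_s$, and let $N$ now denote the restriction of $A-a$ to the leaves. It is a null Codazzi tensor on each leaf. By (\ref{s1}),
\begin{equation}\label{lie}
\mathcal L_eg_s=2kg_s+\frac{2(\zeta-k)}{\delta}N,\qquad \mathcal L_eN=(2k-\zeta)N .
\end{equation}
The Gauss equation shows that the leaves have curvature
\begin{equation}\label{leaf}
\tfrac12\big(\tfrac\Lambda3+k^2\big)\,g_s\wedge g_s+\Big(\frac{\ep\delta}{2}+\frac{k(\zeta-k)}{\delta}\Big)g_s\wedge N .
\end{equation}
If $w=0$, all the coefficients depend on $r$ only. Integrating (\ref{lie}) gives the form (\ref{wave}), and (\ref{leaf}) gives the condition on $\mathrm{Ric}(\gamma)$. So $g$ belongs to (N).

Suppose that $w\neq0$. The component of (\ref{ricc}) along $m$, with $Y=n$, is $w\tau=0$. So $\tau=0$, and $k^2=-\Lambda/3$ by (\ref{tau}). On a leaf $\ell$ is recurrent and annihilated by (\ref{leaf}), so the leaf is a three--dimensional pp--wave with null coordinate $u$. On it $N$ is $du^2$ times a function of $u$, because $b\wedge\alpha=0$. Extend $u$ to be constant along $e$. Then $\delta$, and hence $\zeta$, depend on $(s,u)$ only. By (\ref{leaf}), an initial leaf has the metric $dy^2+2\,du\,dv+c(u)y^2du^2$.

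Integrate (\ref{lie}), and use $\tilde r=\int ds/\delta$ as a coordinate in place of $s$. The resulting $d\tilde r\,du$ term is removed by adding a function of $(\tilde r,u)$ to $v$. We obtain
\[
g=d\tilde r^2+e^{2k\tilde r}\Big(dy^2+2\,du\,dv+\big(c(u)y^2+J(\tilde r,u)\big)du^2\Big).
\]
If $k=0$, the vacuum equation makes $J$ quadratic in $\tilde r$, and $g$ is a plane wave. If $k\neq0$, put $x=e^{-k\tilde r}/|k|$. Then $g$ is a Siklos metric \cite{siklos}
\[
g=(kx)^{-2}\big(dx^2+dy^2+2\,du\,dv+S\,du^2\big),\qquad S_{xx}+S_{yy}=2S_x/x ,
\]
so that $S=c(u)(x^2+y^2)+f(u)x^3+f_0(u)$. Let $l(u)>0$ solve $l_{uu}=cl$, and set
\[
(x,y)=l\,(\tilde x,\tilde y),\qquad du=l^2d\tilde u,\qquad v=\tilde v-\tfrac12l\,l_u(\tilde x^2+\tilde y^2)-\tfrac12\textstyle\int f_0\,du .
\]
This preserves the form of $g$ and reduces $S$ to $\tilde f(\tilde u)\tilde x^3$. The result belongs to (N), with $\gamma$ flat, $N_0=\tilde f\,d\tilde u^2$, $R=e^{kr}$, and $J$ proportional to $e^{-3kr}$.
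\end{proof}

The last example, with $\tilde f$ constant, is the Kaigorodov metric. When $\kappa\neq0$ the data in (N) can also be made explicit. By (\ref{shift}), adding a constant to $J$ makes $c=0$, so $\gamma$ is the metric of a quadric $\langle\mathbf X,\mathbf X\rangle=1/\kappa$. The Codazzi equation says that $N_0$ is closed, as a one--form with values in the ambient space. Having rank one, it equals $-\mathbf k(u)\,du$ for a curve of null vectors $\mathbf k(u)$. Thus
\[
N_0=\langle\mathbf X,d\mathbf k/du\rangle\,du^2,\quad\text{where $u$ is defined by}\quad\langle\mathbf X,\mathbf k(u)\rangle=0 .
\]
Any such curve may be used, in the region where $\langle\mathbf X,d\mathbf k/du\rangle\neq0$. For example, if $\gamma$ is the unit de Sitter three--metric, then $dr^2+r^2\gamma+r\log r\,N_0$ is a vacuum metric of conformal embedding class 1.

\section{The classification and its consequences}\label{end}
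\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be given by Proposition \ref{codazzi}. Its Segre type is locally constant on an open dense set, and is one of those listed in \S\ref{theory}. Propositions \ref{noI} and \ref{noIII} exclude $[1111]$, $[211]$ and $[31]$. Propositions \ref{propD} and \ref{propN} give the families (D), (P) and (N) in the other cases. The converse is contained in Propositions \ref{propD} and \ref{exist}.
\end{proof}

\begin{col}
An Einstein space--time which embeds conformally in a flat five--space has Petrov type D, N or O at every point. The $C$--metric and the Kasner metrics of type I have no such embedding, even locally. A vacuum pp--wave has one only if it is a plane wave.
\end{col}
\begin{proof}
Types D, N and O are those in which the self--dual Weyl operator satisfies a quadratic equation. This is a closed condition, and it holds on a dense set. The $C$--metric has type D and only two independent Killing vectors, whereas the metrics (D) have at least four.

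If a metric in (N) is a curved vacuum pp--wave, its parallel null vector is along the null direction of $N_0$. Then $R$ is constant, $\kappa=0$, and $N_0=f(u)du^2$. So $\gamma$ is a three--dimensional plane wave and $J$ is quadratic, which makes $g$ a plane wave.
\end{proof}

All the metrics excluded by the last two assertions have real Weyl invariants, so they pass the algebraic test of \cite{DT}.

\appendix
\section{Proof of Lemma \ref{jordan}}
Write $p=dH$, $f=f_a$, $w=p(n)$ and $\Gamma(Z)=g(\nabla_Z\ell,m)$. For members $X,Y$ of the frame of $\BB$,
\[
T(Z,X,Y)=Z(a)g(X,Y)-g(\nabla_ZX,NY)-g(NX,\nabla_ZY).
\]

\subsection*{Blocks of size two}
Here
\[
T(Z,\ell,\ell)=0,\qquad T(Z,\ell,n)=Z(a),\qquad T(Z,n,n)=2\eta\,b(Z).
\]
The symmetry of $T$ gives $\ell(a)=0$ and $n(a)=2\eta\,b(\ell)$. Equation (\ref{star}) for the pair $(\ell,n)$ gives $f(\ell)=0$ and $f(n)=\eta\,p(\ell)$.

In type $[211]$, (\ref{s2}) gives $\ell(a_j)=p(\ell)$. Summing over the eigenvalues, $p(\ell)=2p(\ell)$. So $p(\ell)=f(n)=0$. Then (\ref{s2}) gives $n(a_j)=w$, and summing again gives $n(a)=-w/2$. This proves (a).

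In type $[(21)1]$ we also have
\[
T(Z,\ell,m)=0,\qquad T(Z,m,m)=Z(a),\qquad T(Z,m,n)=\eta\,\Gamma(Z).
\]
By symmetry, $m(a)=\Gamma(\ell)=0$, $\eta\Gamma(m)=n(a)$ and $2b(m)=\Gamma(n)$. The pair $(\ell,m)$ in (\ref{star}) gives $f(m)=0$. The pair $(m,n)$ gives $p(m)=f(n)=0$, and hence $p(\ell)=0$. Finally (\ref{s2}) gives $n(a_1)=w$, so $n(a)=0$. Thus $\Gamma(m)=b(\ell)=0$.

\subsection*{Blocks of size three}
Here
\begin{gather*}
T(Z,\ell,\ell)=T(Z,\ell,m)=0,\qquad T(Z,m,n)=b(Z),\\
T(Z,\ell,n)=Z(a)-\Gamma(Z),\qquad T(Z,m,m)=Z(a)+2\Gamma(Z).
\end{gather*}
By symmetry,
\[
\ell(a)=\Gamma(\ell)=0,\qquad \Gamma(m)=m(a),\qquad b(m)=n(a)+2\Gamma(n).
\]
The pairs $(\ell,m)$ and $(\ell,n)$ in (\ref{star}) give $f(\ell)=f(m)=f(n)=p(\ell)=0$. The pair $(m,n)$ gives
\[
3\Gamma=p(m)\,g(m,\cdot)-w\alpha ,
\]
so that $p(m)=3m(a)$.

In type $[31]$, (\ref{s2}) gives $m(a_1)=p(m)$. Hence $m(a)=0$ and $p(m)=0$. It then gives $n(a_1)=w$, so $n(a)=0$. This completes (b).

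In type $[(31)]$ we have $p=4\,da$, so $p(m)=0$ and $\Gamma=-w\alpha/3$. Also $n(a)=w/4=-3\tau/4$, which gives $b(m)=5\tau/4$. The pair $(n,e)$ in (\ref{star}) gives
\[
T(m,e,Z)=p(e)g(m,Z)+f(e)g(n,Z).
\]
Taking $Z=\ell$ gives $f(e)=0$. Taking $Z=m$ gives $e(a)=p(e)=4e(a)$, so $p(e)=0$. Thus $g(\nabla_Z\ell,e)=T(Z,e,m)=0$. The pair $(m,e)$ gives $T(\ell,e,\cdot)=0$, and $T(Z,e,e)=Z(a)$. If $w=0$ then $da=\Gamma=0$, and these formulae give the last statement of (c). \qed

\end{document}
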